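\documentclass[11pt,reqno]{amsart}
\allowdisplaybreaks
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{url}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Exact multiplicities in a Romanoff type problem]
{On exact multiplicities in a Romanoff type problem of Erd\H{o}s and Kalm\'ar}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Romanoff theorem, primes, real powers, representation functions, sieve weights, Hausdorff dimension}
\subjclass[2020]{11P32, 11B34, 11K55, 11N36}

\begin{document}

\begin{abstract}
For a real number $y>1$, let $r_y(n)$ be the number of solutions of
$$
n=p+\lfloor y^k\rfloor,\qquad p\text{ prime},\quad k\ge1.
$$
Kalm\'ar asked whether the integers with $r_y(n)\ge1$ have positive lower density, and Ding proved that they do for almost every $y$. We show that each individual value of $r_y$ is taken on a set of positive lower density. That is,
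$$
\liminf_{x\to\infty}\frac{\#\{n\le x\mid r_y(n)=m\}}{x}>0
\qquad(m=0,1,2,\ldots)
$$
for all $y>1$ outside a set of Hausdorff dimension zero. Sieve weights produce at least $m$ representations, and we pass to exactly $m$ by moving the base.

We also prove a result with no exceptional set. For every $y>1$ for which Kalm\'ar's question has a positive answer, the integers with exactly one representation have positive lower density, and so do those with at least $m$ representations, for every $m$.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Romanoff \cite{Romanoff}, a positive proportion of the integers are the sum of a prime and a power of a given integer $a\ge2$. The number of such representations is less well understood. For $a=2$, Erd\H{o}s \cite{Erdos1950} showed that all its moments are bounded, and that it is $\gg\log\log n$ for infinitely many $n$. Van der Corput \cite{Corput} and Erd\H{o}s \cite{Erdos1950} showed that it vanishes on a positive proportion of the odd integers. Chen and Ding \cite{ChenDing} deduced from the theorem of Maynard and Tao \cite{Maynard} that it stays unbounded when the powers of two are replaced by any infinite set.

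Kalm\'ar asked whether Romanoff's theorem extends to real bases. See Erd\H{o}s \cite[p.~230]{Erdos1961} and Problem 244 in \cite{Bloom}. Let $\mathcal P$ be the set of primes. For $y>1$, write
$$
r_y(n)=\#\{(p,k)\in\mathcal P\times\mathbb N\mid n=p+\lfloor y^k\rfloor\},
\qquad
\mathcal S_y=\{n\in\mathbb N\mid r_y(n)\ge1\},
$$
and let $\delta_y=\underline d(\mathcal S_y)$, where $\underline d$ is lower asymptotic density. The question is whether $\delta_y>0$. Ding \cite[Theorem~1.1]{Ding} proved that, with an absolute sieve constant $C_0$,
\begin{equation}\label{eq-ding}
\delta_y\ge\frac1{\log y+9C_0/\pi^2}
\end{equation}
for Lebesgue almost every $y>1$.

The set $\mathcal S_y$ is the disjoint union, over $m\ge1$, of the sets
$$
\mathcal S_{y,m}=\{n\in\mathbb N\mid r_y(n)=m\}.
$$
The second moment argument behind \eqref{eq-ding} does not exclude that all the sets with $m\ge2$ have density zero. Our main result is that every one of them has positive lower density.

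\begin{theorem}\label{thm-main}
There is a set $\mathcal E\subset(1,\infty)$ of Hausdorff dimension zero such that
$$
\underline d(\mathcal S_{y,m})>0
$$
for every $y\in(1,\infty)\setminus\mathcal E$ and every integer $m\ge0$. More precisely, for every compact interval $J\subset(1,\infty)$, every $m\ge0$ and every $s>0$, there is $c=c(J,m,s)>0$ such that
\begin{equation}\label{eq-main}
\dim_{\mathrm H}\{y\in J\mid \underline d(\mathcal S_{y,m})<c\}\le s.
\end{equation}
\end{theorem}

Each single case $m\ge1$ strengthens the positivity assertion of Ding's theorem, in its conclusion and in its range of bases. The case $m=0$ contains \cite[Conjecture~1.3]{Ding}, which asks for bases arbitrarily close to $1$ for which the complement of $\mathcal S_y$ has positive lower density.

Our second result concerns an arbitrary individual base.

\begin{theorem}\label{thm-fixed}
For every real $y>1$, the following assertions are equivalent.
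\begin{enumerate}
\item[(i)] $\delta_y>0$.
\item[(ii)] The integers $n$ with $r_y(n)=1$ have positive lower density.
\item[(iii)] For every $m\ge1$, the integers $n$ with $r_y(n)\ge m$ have positive lower density.
\end{enumerate}
\end{theorem}

Thus (ii) and (iii) hold for every integer base, by Romanoff's theorem, and for the golden ratio, by \cite[Theorem~1.2]{Ding}. For example, for every $m$, a positive proportion of the integers can be written as $p+2^k$ in at least $m$ ways.

We expect that $\mathcal E$ can be taken empty, but we do not prove this. In particular, Kalm\'ar's question is not decided here for $y=3/2$, and the positivity of $\underline d(\mathcal S_{2,m})$ is not decided for any given $m\ge2$. The constant in \eqref{eq-main} is not computed, so it does not replace the numerical bound \eqref{eq-ding}.

The proof of Theorem~\ref{thm-main} has three steps. First, given sets $T\subseteq B$ of $O(\log x)$ shifts, we construct a weight on the integers $n\le x$. Under this weight, the expected number of primes in $n-T$ is close to a prescribed value, while $n-(B\setminus T)$ rarely contains a prime. The weight has bounded mean square, so events of positive probability have positive density. This step already gives Theorem~\ref{thm-fixed}.

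Second, we need to pass from at least $m$ primes to exactly $m$. For primes in a short interval one can slide the interval, as in Freiberg \cite{Freiberg} and Mastrostefano \cite{Mastrostefano}. This is not possible here, because two translates of $\{\lfloor y^k\rfloor\}$ have very few common elements. We move the base instead. Suppose that the sequences belonging to bases $y_0,\ldots,y_N$ meet $T$ in its initial segments of lengths $0,\ldots,N$. We select boundedly many of these bases, favour primes on $T$, and suppress them on all other terms of the selected sequences at once. The number of representations then rises from $0$ beyond $m$ in steps of at most one. Hence one of the bases has many integers with exactly $m$ representations.

Third, we show that every family of bases with exponentially many different initial sequences contains such a chain, with $T$ not concentrated in residue classes. Applied to the bases for which the conclusion fails at a given scale, this shows that they are few.

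The weights belong to the multidimensional sieve of Maynard and Tao \cite{Maynard}, from which we also take the use of a profile close to $1/u$. The idea of suppressing primes among logarithmically many integers by a signed combination of such sums comes from OpenAI's work on large prime gaps \cite{OpenAI}. Related weights that also amplify primes in short intervals occur in \cite{LimitPoints}, and Radomskii \cite{Radomskii} used products of divisor sums with large shifts to find integers outside $\mathcal P+B$. We evaluate the sums by the Fourier method of Polymath \cite{Polymath}, in progressions to a large smooth modulus as in Banks, Freiberg and Maynard \cite{BFM}. Bounding a dimension by counting sequences of integers close to powers goes back to Erd\H{o}s \cite{Erdos1940} and Kahane \cite{Kahane}. Apart from classical estimates, the only result used without proof is Lemma~\ref{lem-bfm}.

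Section~\ref{sec-prelim} collects the estimates for primes and residue classes. Section~\ref{sec-weights} constructs the weights and proves Theorem~\ref{thm-fixed}. Section~\ref{sec-exact} constructs the chains and proves Theorem~\ref{thm-main}.

\section{Preliminaries}\label{sec-prelim}

We write $\mathbb N=\{1,2,\ldots\}$, and $p$ is always a prime. The functions $\mu$, $\varphi$, $\omega$ and $\psi$ have their usual meanings. For a nonzero integer $h$, put $G(h)=|h|/\varphi(|h|)$. The letter $J$ denotes an interval $[Y_1,Y_2]$ with $1<Y_1<Y_2$. For a nonnegative random variable $R$ with positive mean, the inequality of Paley and Zygmund states that
\begin{equation}\label{eq-pz}
\mathbb P\left(R\ge\tfrac12\mathbb ER\right)\ge\frac{(\mathbb ER)^2}{4\,\mathbb ER^2}.
\end{equation}

The parameter $x$ tends to infinity. Put
$$
X=x\exp(-\sqrt{\log x}),\qquad \mathcal P^*=\mathcal P\cap(X,\infty).
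$$
A \emph{shift} is an integer in $[1,X]$. For a set $B$ of shifts and for $y>1$, put
$$
R_B(n)=\#\{b\in B\mid n-b\in\mathcal P^*\},
\qquad
B(y,x)=\{\lfloor y^k\rfloor\mid k\in\mathbb N\}\cap[1,X].
$$

\begin{lemma}\label{lem-reduction}
Let $x$ be large. Uniformly for $y\in J$, we have $|B(y,x)|\le\log x/\log y$, and $r_y(n)=R_{B(y,x)}(n)$ for all but $o(x)$ positive integers $n\le x$.
\end{lemma}

\begin{proof}
If $\lfloor y^k\rfloor\le X$, then $y^k\le x$. This gives the first assertion. There are $O_J(1)$ exponents $k$ for which the value $\lfloor y^k\rfloor$ is repeated, and $O_J(\sqrt{\log x})$ exponents with $X<\lfloor y^k\rfloor\le x$. Together they represent $O_J(x/\sqrt{\log x})$ integers $n\le x$. The equality holds for all other $n$ in $(2X,x]$.
\end{proof}

We need a version of the theorem of Bombieri and Vinogradov in which all moduli are multiples of a large smooth number. The following is \cite[Theorem~4.2]{BFM} with $\theta=2/5$. The assertion on the size of $Z$ is contained in \cite[Lemma~4.1]{BFM}.

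\begin{lemma}\label{lem-bfm}
For every $C>0$ there is $\epsilon>0$ with the following property. For every large $x$ there is an integer $Z$, equal to $1$ or to a prime $\gg_C\log\log x$, such that
$$
\sum_{\substack{q<x^{2/5}\\ q_0\mid q,\ (q,Z)=1}}
\max_{(a,q)=1}\left|\psi(x;q,a)-\frac{\psi(x)}{\varphi(q)}\right|
\ll_C\frac{x}{\varphi(q_0)(\log x)^C}
$$
for every squarefree $q_0<x^\epsilon$ whose prime factors are smaller than $x^{\epsilon/\log\log x}$.
\end{lemma}

Given $Z$, define
$$
w=\frac{\log x}{\sqrt{\log\log x}},\qquad
W=\prod_{\substack{p\le w\\p\ne Z}}p,\qquad
L=\frac{\varphi(W)}W\log x.
$$
Then $W=x^{o(1)}$ and $\log x/\log\log x\ll L\le\log x$. Let $\vartheta(n)=\log n/\log x$ for $n\in\mathcal P^*$, and let $\vartheta(n)=0$ otherwise. Thus $\vartheta(n)=1+o(1)$ on $\mathcal P^*\cap[1,x]$. Put
$$
\Delta(q)=\max_{0\le b\le X}\ \max_{(a,qW)=1}
\Biggl|\sum_{\substack{n\le x-b\\ n\equiv a\ (\mathrm{mod}\ qW)}}\vartheta(n)
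-\frac{x}{\varphi(qW)\log x}\Biggr|.
$$

\begin{lemma}\label{lem-bv}
One can choose $Z=Z(x)$, equal to $1$ or to a prime, so that $Z/\varphi(Z)=1+o(1)$ and, for every fixed $C$,
\begin{equation}\label{eq-bv}
\sum_{\substack{q\le x^{1/3}\\(q,WZ)=1}}\Delta(q)\ll_C\frac{x}{W(\log x)^C}.
\end{equation}
\end{lemma}

\begin{proof}
First fix an integer $C\ge1$. Apply Lemma~\ref{lem-bfm} with $C+1$ and $q_0=W$. After multiplication by $\log x$, the sum in the definition of $\Delta(q)$ differs from $\psi(x;qW,a)$ by
$$
O\left(\sqrt x+\frac{X\log x}{qW}\right).
$$
These errors are negligible when summed over $q\le x^{1/3}$. By the prime number theorem with its classical error term, we may also replace $\psi(x)$ by $x$. Hence there is $x_C$ such that, for $x\ge x_C$, some choice of $Z$ satisfies $Z/\varphi(Z)\le1+1/C$ and gives \eqref{eq-bv} with implied constant $1$. We may assume that $x_C$ increases to infinity. For each $x$, take the choice belonging to the largest $C$ with $x_C\le x$.
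\end{proof}

We keep this choice of $Z$ from now on. For a residue class $v$ modulo $W$, put
$$
\Omega_v=\{1\le n\le x\mid n\equiv v\ (\mathrm{mod}\ W)\},
\qquad
\langle F\rangle_v=\frac Wx\sum_{n\in\Omega_v}F(n).
$$
Call a shift $b$ \emph{admissible} for $v$ if $(v-b,W)=1$. Other shifts contribute nothing to $R_B$ on $\Omega_v$. Define
$$
\lambda_v(B)=\frac1L\#\{b\in B\mid b\text{ is admissible for }v\}.
$$

\begin{lemma}\label{lem-local}
For every set $B$ of shifts,
$$
\frac1W\sum_{v}\lambda_v(B)=\frac{|B|}{\log x},
\qquad
\frac1W\sum_{v}\lambda_v(B)^2
\le\frac{|B|}{L\log x}+\frac1{(\log x)^2}\sum_{\substack{b,b'\in B\\ b\ne b'}}G(b-b').
$$
\end{lemma}

\begin{proof}
A given shift is admissible for a proportion $\varphi(W)/W$ of the classes. Two distinct shifts $b,b'$ are both admissible for a proportion
$$
\prod_{\substack{p\mid W\\p\nmid b-b'}}\left(1-\frac2p\right)
\prod_{\substack{p\mid W\\p\mid b-b'}}\left(1-\frac1p\right)
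\le\left(\frac{\varphi(W)}W\right)^2G(b-b').
$$
Both assertions follow by summation.
\end{proof}

\section{Weights that favour or suppress primes}\label{sec-weights}

\subsection{Correlations of divisor sums}

The next estimate is uniform in the shifts. No singular series appears, because $W$ contains nearly all primes up to $w$.

\begin{lemma}\label{lem-correlation}
Fix integers $\ell\ge j\ge0$ and a surjection $\iota\colon\{1,\ldots,\ell\}\to\{1,\ldots,j\}$. Fix a smooth real function $\Phi$ on $\mathbb R^\ell$ which vanishes at the points of $[0,\infty)^\ell$ with coordinate sum greater than $1/3$. For distinct shifts $b_1,\ldots,b_j$ admissible for $v$, put
$$
\Psi(n)=\sum_{\substack{d_h\mid n-b_{\iota(h)},\ (d_h,Z)=1\\ 1\le h\le\ell}}
\mu(d_1)\cdots\mu(d_\ell)\,
\Phi\left(\frac{\log d_1}{\log x},\ldots,\frac{\log d_\ell}{\log x}\right).
$$
There is a constant $c(\Phi,\iota)$ such that
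$$
\langle\Psi\rangle_v=\frac{c(\Phi,\iota)+o(1)}{L^j},
\qquad
\langle\vartheta(n-b_0)\Psi(n)\rangle_v=\frac{c(\Phi,\iota)+o(1)}{L^{j+1}},
$$
where $b_0$ is any admissible shift different from $b_1,\ldots,b_j$. The errors are uniform in $v$ and in the shifts.

If every fibre of $\iota$ has at most two elements, then
\begin{equation}\label{eq-constant}
c(\Phi,\iota)=(-1)^\ell\int(\partial_1\cdots\partial_\ell\Phi)(u_{\iota(1)},\ldots,u_{\iota(\ell)})
\prod_{|\iota^{-1}(i)|=2}\mathrm du_i,
\end{equation}
where $u_i$ ranges over $[0,\infty)$ if $|\iota^{-1}(i)|=2$, and $u_i=0$ if $|\iota^{-1}(i)|=1$.
\end{lemma}

\begin{proof}
On $\Omega_v$, only tuples $\mathbf d$ of squarefree integers coprime to $WZ$ contribute. Let $q$ be the least common multiple of such a tuple. The conditions $d_h\mid n-b_{\iota(h)}$ are either inconsistent or define one class modulo $q$. Put $\varrho_1(\mathbf d)=1/q$ if they are consistent. Put $\varrho_2(\mathbf d)=1/\varphi(q)$ if, in addition, $n-b_0$ is coprime to $q$ on that class. In the other cases let these quantities be zero. For $t=1,2$, set
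$$
\Sigma_t=\sum_{\mathbf d}\mu(d_1)\cdots\mu(d_\ell)\varrho_t(\mathbf d)\,
\Phi\left(\frac{\log d_1}{\log x},\ldots,\frac{\log d_\ell}{\log x}\right).
$$
Nonzero terms have $d_1\cdots d_\ell\le x^{1/3}$. Consequently $\langle\Psi\rangle_v=\Sigma_1+O(x^{-1/2})$ and
$$
\langle\vartheta(n-b_0)\Psi(n)\rangle_v
=\frac{\Sigma_2}L
+O\Biggl(\frac Wx\sum_{\substack{q\le x^{1/3}\\(q,WZ)=1}}\mu(q)^22^{\ell\omega(q)}\Delta(q)\Biggr).
$$
We have the trivial bound $\Delta(q)\ll x/(W\varphi(q))$, and $\sum_{q\le x}\mu(q)^24^{\ell\omega(q)}/\varphi(q)\ll(\log x)^{O(1)}$. By Cauchy's inequality and \eqref{eq-bv}, the last error is smaller than every fixed negative power of $\log x$. It remains to evaluate $\Sigma_1$ and $\Sigma_2$.

After changing $\Phi$ outside $[0,\infty)^\ell$, we may assume that it has compact support. Fourier inversion, applied to $e^{u_1+\cdots+u_\ell}\Phi(\mathbf u)$, gives a rapidly decreasing function $\widetilde\Phi$ with
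\begin{equation}\label{eq-fourier}
\Phi(\mathbf u)=\int_{\mathbb R^\ell}\widetilde\Phi(\boldsymbol\xi)
e^{-z_1u_1-\cdots-z_\ell u_\ell}\,\mathrm d\boldsymbol\xi,
\qquad z_h=1+\mathrm i\xi_h.
\end{equation}
By the Chinese remainder theorem,
$$
\Sigma_t=\int\widetilde\Phi(\boldsymbol\xi)\prod_{p\nmid WZ}E_p\,\mathrm d\boldsymbol\xi,
$$
with Euler factors $E_p=1+O(p^{-1-1/\log x})$. The product converges absolutely and is $\ll(\log x)^{O(1)}$. We may therefore restrict the integral to $\max_h|\xi_h|\le\sqrt{\log x}$.

Let $\mathcal D$ be the product of the differences of the shifts involved. Let $I$ run over the nonempty subsets of $\{1,\ldots,\ell\}$ contained in a single fibre, and put $z_I=\sum_{h\in I}z_h$. If $p\nmid\mathcal D$, then $p$ can divide only variables from one fibre, and so
$$
E_p=1+\sum_I(-1)^{|I|}p^{-1-z_I/\log x}+O(p^{-2})
$$
for both values of $t$. Since $0<|\mathcal D|\le x^{O(1)}$, the remaining primes satisfy
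$$
\sum_{p\mid\mathcal D,\ p>w}\frac1p\ll\frac{\log x}{w\log w}=o(1).
$$
It follows that
$$
\prod_{p\nmid WZ}E_p=(1+o(1))\prod_I\prod_{p\nmid WZ}\bigl(1-p^{-1-z_I/\log x}\bigr)^{(-1)^{|I|-1}}.
$$
If $\operatorname{Re}s>0$ and $s\ll(\log x)^{-1/2}$, then $|s|\sum_{p\le w}(\log p)/p=o(1)$, and hence
$$
\prod_{p\nmid WZ}(1-p^{-1-s})
=\frac1{\zeta(1+s)}\prod_{p\mid WZ}(1-p^{-1-s})^{-1}
=(1+o(1))\frac{sW}{\varphi(W)}.
$$
The exponents $(-1)^{|I|-1}$ belonging to one fibre have sum $1$. Thus
$$
\prod_{p\nmid WZ}E_p=(1+o(1))L^{-j}\prod_Iz_I^{(-1)^{|I|-1}}.
$$
As $|z_I|\ge1$, the last product grows at most polynomially in $\boldsymbol\xi$. We may extend the integral to $\mathbb R^\ell$ again, and both estimates follow with
$$
c(\Phi,\iota)=\int\widetilde\Phi(\boldsymbol\xi)\prod_Iz_I^{(-1)^{|I|-1}}\,\mathrm d\boldsymbol\xi.
$$
A fibre $\{h\}$ contributes the factor $z_h$, and a fibre $\{h,h'\}$ contributes
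$$
\frac{z_hz_{h'}}{z_h+z_{h'}}=\int_0^\infty z_hz_{h'}e^{-(z_h+z_{h'})u}\,\mathrm du.
$$
Differentiating \eqref{eq-fourier} once in each variable now gives \eqref{eq-constant}.
\end{proof}

\subsection{Construction of the weights}

\begin{proposition}\label{prop-weight}
There is an absolute constant $C_1\ge1$ with the following property. Given $A\ge1$, $\nu>0$ and $\varepsilon>0$, there is $\kappa>0$ such that the following holds for all $x\ge x_0(A,\nu,\varepsilon)$. Let $v$ be a class modulo $W$, and let $T\subseteq B$ be sets of shifts with
$$
\lambda_v(T)\ge1/A,\qquad \lambda_v(B)\le A.
$$
Then there is a probability measure $\mathbb P$ on $\Omega_v$, with expectation $\mathbb E$, such that
\begin{gather}
|\mathbb ER_T-\nu|\le\varepsilon,\qquad \mathbb ER_{B\setminus T}\le\varepsilon,\label{eq-first}\\
\mathbb E\bigl[R_{T'}(R_{T'}-1)\bigr]\le C_1\nu^2\frac{\lambda_v(T')^2}{\lambda_v(T)^2}+\varepsilon
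\qquad(T'\subseteq T),\label{eq-second}\\
|\mathcal N|\ge\kappa\,\mathbb P(\mathcal N)^2\frac xW\qquad(\mathcal N\subseteq\Omega_v).\label{eq-count}
\end{gather}
\end{proposition}

\begin{proof}
We may delete the shifts that are not admissible, so that $|B|\le AL$. Put
$$
\tau_b=\begin{cases}\nu/\lambda_v(T),&b\in T,\\0,&b\in B\setminus T,\end{cases}
\qquad
\alpha_b=\sqrt{\tau_b}-1,\qquad
\sigma=\frac1L\sum_{b\in B}\alpha_b^2.
$$
These numbers are bounded in terms of $A$ and $\nu$. The weight will multiply the probability that $n-b$ is prime by approximately $\tau_b$.

Fix, once and for all, a smooth function $\chi\colon\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,1/16]$ and to $0$ on $[1/12,\infty)$. Put $C_1=\int\chi'(u)^2\,\mathrm du\ge1$. Let $\eta>0$ be small. Choose a smooth function $g\ge0$ with compact support in $(0,1/48)$ such that
\begin{equation}\label{eq-g}
\int g(u)\,\mathrm du=1,\qquad \int ug(u)^2\,\mathrm du\le\eta.
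\end{equation}
For this it is enough to take $g(u)=g_0(\log u)/u$, where $g_0$ is a smooth probability density with compact support in $(-\infty,-\log48)$ and $g_0\le\eta$. Below, terms $o(1)$ may depend on $A,\nu,g$, whereas the constants in $O(\eta)$ depend only on $A,\nu$.

For a smooth function $f$ vanishing on $[1/12,\infty)$, put
$$
\Gamma f(t)=\int g(u)f(t+u)\,\mathrm du.
$$
Then $\Gamma f$ also vanishes on $[1/12,\infty)$. Define $F_0^f=f(0)$ and
$$
F_j^f(t_1,\ldots,t_j)=\int_{t_1}^\infty\!\!\cdots\!\int_{t_j}^\infty
f(u_1+\cdots+u_j)g(u_1)\cdots g(u_j)\,\mathrm du_j\cdots\mathrm du_1.
$$
These functions are smooth and symmetric, and vanish when $t_1+\cdots+t_j\ge1/12$. Since $g$ vanishes near zero, they vanish identically when $j$ exceeds a bound depending only on $g$. Moreover,
\begin{equation}\label{eq-restriction}
F_{j+1}^f(t_1,\ldots,t_j,0)=F_j^{\Gamma f}(t_1,\ldots,t_j).
\end{equation}
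For $B'\subseteq B$, put
$$
U(n;B',f)=\sum_{S\subseteq B'}\ \sum_{\substack{d_b\mid n-b,\ (d_b,Z)=1\\ b\in S}}
\Bigl(\prod_{b\in S}\alpha_b\mu(d_b)\Bigr)
F_{|S|}^f\left(\Bigl(\frac{\log d_b}{\log x}\Bigr)_{b\in S}\right).
$$
We write $U(n)=U(n;B,\chi)$ and take $\mathbb P$ proportional to $U(n)^2$ on $\Omega_v$.

We first compute the mean square of $U(n;B',f)$ when $|B\setminus B'|\le2$ and $f$ is a linear combination of $\chi,\Gamma\chi,\Gamma^2\chi$ with bounded coefficients. Expand the square and apply Lemma~\ref{lem-correlation} to each pair $S,S'$. By linearity in $f$, only finitely many functions $\Phi$ occur. There are $O(L^j)$ pairs with $|S\cup S'|=j$, so the errors have sum $o(1)$. If $S\ne S'$, some fibre has one element, and the constant \eqref{eq-constant} vanishes because $g(0)=0$. For the terms $S=S'$, we use
$$
L^{-j}\sum_{\substack{S\subseteq B'\\|S|=j}}\prod_{b\in S}\alpha_b^2=\frac{\sigma^j}{j!}+o(1).
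$$
We obtain
\begin{equation}\label{eq-norm}
\langle U(n;B',f)^2\rangle_v=Q(f)+o(1),
\end{equation}
where
$$
Q(f)=\sum_{j\ge0}\frac{\sigma^j}{j!}\int f(u_1+\cdots+u_j)^2g(u_1)^2\cdots g(u_j)^2\,\mathrm d\mathbf u.
$$
For $b\in B\setminus B'$, the second estimate of Lemma~\ref{lem-correlation} gives in the same way
\begin{equation}\label{eq-norm-prime}
L\langle\vartheta(n-b)U(n;B',f)^2\rangle_v=Q(f)+o(1).
\end{equation}
Let
$$
\Theta(n)=\sum_{d\mid n,\ (d,Z)=1}\mu(d)\chi\left(\frac{\log d}{\log x}\right),
$$
which equals $1$ on $\mathcal P^*$. If $b,b'$ are distinct elements of $B\setminus B'$, the factor $\Theta(n-b')^2$ adds one fibre with two elements and multiplies \eqref{eq-constant} by $C_1$. Hence
\begin{equation}\label{eq-norm-pair}
L^2\langle\vartheta(n-b)\Theta(n-b')^2U(n;B',f)^2\rangle_v=C_1Q(f)+o(1).
\end{equation}
Each function $\Phi$ here is a product of at most four factors, each supported on coordinate sums at most $1/12$. Thus the support condition of the lemma holds. The same is true for the terms of $U^4$. A term involving $j$ distinct shifts has mean $O(L^{-j})$, and there are $O(L^j)$ such terms. Therefore
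\begin{equation}\label{eq-fourth}
\langle U^4\rangle_v\ll_{A,\nu,g}1.
\end{equation}

Next put $H=\exp(\sigma\int g^2)\ge1$. Then $Q(f)/H$ is the integral of $f^2$ against the probability measure
$$
\frac1H\sum_{j\ge0}\frac{\sigma^j}{j!}\bigl(g(u)^2\,\mathrm du\bigr)^{*j}
$$
on $[0,\infty)$. Its mean is $\sigma\int ug(u)^2\,\mathrm du=O(\eta)$, by \eqref{eq-g}. By Markov's inequality, it gives mass $O(\eta)$ to $(1/48,\infty)$. Thus
\begin{equation}\label{eq-Q}
Q(f)=H\bigl(f(0)^2+O(\eta)\bigr)
\end{equation}
whenever $f$ is constant on $[0,1/48]$ and bounded in terms of $A,\nu$. The functions $\chi,\Gamma\chi,\Gamma^2\chi$ take values in $[0,1]$ and equal $1$ on $[0,1/48]$. So \eqref{eq-Q} applies to
$$
\chi,\qquad f_b=(1+\alpha_b\Gamma)\chi,\qquad f_{b,b'}=(1+\alpha_b\Gamma)(1+\alpha_{b'}\Gamma)\chi,
$$
whose values at zero are $1$, $\sqrt{\tau_b}$ and $\sqrt{\tau_b\tau_{b'}}$. In particular, $\langle U^2\rangle_v\ge1/2$ for small $\eta$ and large $x$, so $\mathbb P$ is well defined.

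If $n-b\in\mathcal P^*$, then only $d_b=1$ contributes to $U(n)$. Pairing each $S$ not containing $b$ with $S\cup\{b\}$ and using \eqref{eq-restriction}, we find that
$$
U(n)=U(n;B\setminus\{b\},f_b).
$$
If also $n-b'\in\mathcal P^*$ with $b'\ne b$, a second application gives $U(n)=U(n;B\setminus\{b,b'\},f_{b,b'})$. It follows from \eqref{eq-norm}, \eqref{eq-norm-prime}, \eqref{eq-norm-pair} and \eqref{eq-Q} that
\begin{align*}
L\,\mathbb P(n-b\in\mathcal P^*)&=\tau_b+O(\eta)+o(1),\\
L^2\,\mathbb P(n-b\in\mathcal P^*,\ n-b'\in\mathcal P^*)&\le C_1\tau_b\tau_{b'}+O(\eta)+o(1).
\end{align*}
Fix $\eta$ sufficiently small in terms of $A,\nu,\varepsilon$. Since $|B|\le AL$, summation gives \eqref{eq-first} and \eqref{eq-second}. Finally, Cauchy's inequality gives
$$
\mathbb P(\mathcal N)^2\langle U^2\rangle_v^2\le\frac{W|\mathcal N|}{x}\langle U^4\rangle_v,
$$
and \eqref{eq-count} follows from \eqref{eq-fourth}.
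\end{proof}

We record one consequence. Let $m\ge0$, $\nu=4m+4$ and $\varepsilon\le1$. Then $\mathbb ER_T\ge\nu/2$ and $\mathbb ER_T^2\le C_1\nu^2+\nu+2\le2C_1\nu^2$. By \eqref{eq-pz},
\begin{equation}\label{eq-many}
\mathbb P(R_T>m)\ge\frac1{32C_1}.
\end{equation}
It is important later that this bound does not depend on $A$.

\subsection{Proof of Theorem~\ref{thm-fixed}}

\begin{proof}[Proof of Theorem~\ref{thm-fixed}]
Each of (ii) and (iii) implies (i). Assume (i), let $x$ be large, and put $B=B(y,x)$. By \eqref{eq-bv} for $q=1$, the set $\Omega_v$ contains at most
$$
2\min(\lambda_v(B),1)\frac xW
$$
integers with $R_B(n)\ge1$. By Lemma~\ref{lem-reduction}, the average of $2\min(\lambda_v(B),1)$ over $v$ is therefore at least $\delta_y-o(1)$. Hence $\lambda_v(B)\ge\delta_y/4$ for at least $\delta_yW/5$ classes. By Lemma~\ref{lem-local}, we have $\lambda_v(B)>10/(\delta_y\log y)$ for at most $\delta_yW/10$ classes. Thus Proposition~\ref{prop-weight} applies, with $T=B$ and some $A=A(y)$, in at least $\delta_yW/10$ classes.

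Take $\nu=4m+4$ and $\varepsilon=1$. By \eqref{eq-many} and \eqref{eq-count}, each of these classes contains $\gg_{y,m}x/W$ integers with $R_B(n)>m$. Summing over the classes and using Lemma~\ref{lem-reduction} proves (iii).

Now take $\nu=1/(2C_1)$ and $\varepsilon=\nu/8$. For every integer $R\ge0$ we have $\mathbf1_{\{R=1\}}\ge R-R(R-1)$. Hence \eqref{eq-first} and \eqref{eq-second} give
$$
\mathbb P(R_B=1)\ge\nu-C_1\nu^2-2\varepsilon=\nu/4.
$$
The same summation proves (ii).
\end{proof}

\section{Integers with a given number of representations}\label{sec-exact}

\subsection{An intermediate value argument}

\begin{proposition}\label{prop-chain}
Given $m\ge0$ and $A\ge1$, there is $c_1=c_1(m,A)>0$ such that the following holds for all $x\ge x_0(m,A)$. Let $T=\{b_1,\ldots,b_N\}$ be a set of $N$ shifts with
\begin{equation}\label{eq-spread}
N\ge\frac{\log x}A,\qquad \sum_{i\ne i'}G(b_i-b_{i'})^2\le AN^2.
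\end{equation}
Let $B_0,\ldots,B_N$ be sets of at most $A\log x$ shifts such that
\begin{equation}\label{eq-chain}
B_i\cap T=\{b_1,\ldots,b_i\}\qquad(0\le i\le N).
\end{equation}
Then there is an index $i$ such that $R_{B_i}(n)=m$ for at least $c_1x$ positive integers $n\le x$.
\end{proposition}

\begin{proof}
Let $M$ be a positive integer, to be chosen in terms of $m$ and $A$. Put
$$
i_j=\left\lfloor\frac{jN}M\right\rfloor,\qquad
T_j=\{b_i\mid i_{j-1}<i\le i_j\}\quad(1\le j\le M),\qquad
B=\bigcup_{j=0}^MB_{i_j}.
$$
Since $T\subseteq B_N$, we have $T\subseteq B$ and $N\le A\log x$.

We first select the residue classes. For large $x$, at most $2N^2/M$ ordered pairs of elements of $T$ lie in a common block $T_j$. By Lemma~\ref{lem-local}, Cauchy's inequality and \eqref{eq-spread},
\begin{equation}\label{eq-blocks}
\frac1W\sum_v\sum_{j=1}^M\lambda_v(T_j)^2
\le o(1)+\frac{(2N^2/M)^{1/2}(AN^2)^{1/2}}{(\log x)^2}
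\le\frac{2A^3}{\sqrt M}.
\end{equation}
The case $M=1$ shows that $\lambda_v(T)^2$ has average at most $2A^3$, while $\lambda_v(T)$ has average at least $1/A$. Put $\delta=1/(24A^5)$. By \eqref{eq-pz}, at least $3\delta W$ classes satisfy $\lambda_v(T)\ge1/(2A)$. Apply Markov's inequality to \eqref{eq-blocks} and to the average of $\lambda_v(B)$. It follows that at least $\delta W$ classes satisfy
\begin{equation}\label{eq-good-class}
\lambda_v(T)\ge\frac1{2A},\qquad
\sum_{j=1}^M\lambda_v(T_j)^2\le\frac{2A^3}{\delta\sqrt M},\qquad
\lambda_v(B)\le\frac{(M+1)A}\delta.
\end{equation}

Put $\nu=4m+4$ and $c_0=1/(96C_1)$. Choose $M$ so large that
$$
\frac{8A^5C_1\nu^2}{\delta\sqrt M}\le c_0,
$$
and then put $\varepsilon=c_0/(M+1)$. In each class satisfying \eqref{eq-good-class}, apply Proposition~\ref{prop-weight} with $(M+1)A/\delta$ in place of $A$. By \eqref{eq-many}, \eqref{eq-first} and \eqref{eq-second},
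\begin{gather*}
\mathbb P(R_T>m)\ge3c_0,\qquad \mathbb P(R_{B\setminus T}\ge1)\le\varepsilon,\\
\sum_{j=1}^M\mathbb P(R_{T_j}\ge2)
\le4A^2C_1\nu^2\sum_{j=1}^M\lambda_v(T_j)^2+M\varepsilon\le c_0+M\varepsilon.
\end{gather*}
Thus, with probability at least $c_0$,
\begin{equation}\label{eq-event}
R_T(n)>m,\qquad R_{B\setminus T}(n)=0,\qquad R_{T_j}(n)\le1\quad(1\le j\le M).
\end{equation}
By \eqref{eq-count} and summation over the classes, at least $\delta\kappa c_0^2x$ integers $n\le x$ satisfy \eqref{eq-event}.

For such an $n$, \eqref{eq-chain} gives
$$
R_{B_{i_j}}(n)=R_{T_1}(n)+\cdots+R_{T_j}(n)\qquad(0\le j\le M).
$$
This sequence begins at $0$, ends above $m$, and has increments $0$ or $1$. It therefore takes the value $m$. Some $j$ serves for at least $\delta\kappa c_0^2x/(M+1)$ of the integers $n$, which proves the proposition.
\end{proof}

\subsection{Chains of bases}

Write $a_k(y)=\lfloor y^k\rfloor$, and call $(a_1(y),\ldots,a_K(y))$ the \emph{word of length $K$} of $y$. The next proposition does not involve the distribution of primes. Its proof uses the rank of a tree, as in Ehrenfeucht and Haussler \cite{EH}, and the selection of record times known as Pliss's lemma \cite{Pliss}.

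\begin{proposition}\label{prop-tree}
Let $J=[Y_1,Y_2]$, let $\gamma>0$, and let $K$ be sufficiently large in terms of $J$ and $\gamma$. Suppose that the elements of $\mathcal Y\subseteq J$ have at least $e^{\gamma K}$ different words of length $K$. Then there are distinct positive integers $b_1,\ldots,b_N\le Y_2^K$ and bases $y_0,\ldots,y_N\in\mathcal Y$ such that
\begin{equation}\label{eq-tree-spread}
N\gg_{J,\gamma}K,\qquad \sum_{i\ne i'}G(b_i-b_{i'})^2\ll_{J,\gamma}N^2,
\end{equation}
and
\begin{equation}\label{eq-tree-chain}
\{a_k(y_i)\mid k\in\mathbb N\}\cap\{b_1,\ldots,b_N\}=\{b_1,\ldots,b_i\}\qquad(0\le i\le N).
\end{equation}
\end{proposition}

\begin{proof}
Implied constants may depend on $J$ and $\gamma$. After passing to a subset, we may assume that $\mathcal Y$ lies in an interval of length $K^{-2}$, that its elements have distinct words of length $K$, and that $|\mathcal Y|\ge e^{\gamma K/2}$. For $y,y'\in\mathcal Y$ and $k\le K$, we then have $(y'/y)^k=1+O(1/K)$. A change of exponent alters a power by a factor of at least $Y_1$. Hence there is $k_0=k_0(J)$ such that
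\begin{equation}\label{eq-exponents}
a_l(y')\ne a_k(y)\qquad(y,y'\in\mathcal Y,\quad k_0\le k\le K,\quad l\in\mathbb N,\quad l\ne k).
\end{equation}

Form a rooted tree whose vertices at level $k$ are the words of length $k$ of the elements of $\mathcal Y$, for $0\le k\le K$. Its leaves correspond to the elements of $\mathcal Y$. Put $D=\lceil3Y_2\rceil$. If $1\le h\le k$ and $y,y'$ have the same word of length $k-h$, then
\begin{equation}\label{eq-descendants}
|a_k(y)-a_k(y')|<(h+1)Y_2^h+1\le D^h.
\end{equation}
This is clear for $h=k$. For $h<k$, it follows because the derivative of $y^k$ with respect to $y^{k-h}$ is $ky^h/(k-h)\le(h+1)Y_2^h$. In particular, each vertex has at most $D$ children.

\smallskip
\emph{A binary subtree.}
Consider a nonempty union of paths from the root to leaves in which every vertex has at most two children. Call its vertices with two children \emph{forks}. Say that it has \emph{order $t$} if each of its paths meets exactly $t$ forks. The \emph{rank} of a tree is the largest order that occurs.

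A tree of height $K$ and rank at most $t$, with at most $D$ children at each vertex, has at most
\begin{equation}\label{eq-rank}
\sum_{i\le t}\binom KiD^i
\end{equation}
leaves. Indeed, the subtrees at the children of the root have rank at most $t$, and at most one of them has rank $t$. The bound follows by induction on $K$ and Pascal's identity. If $0<\beta<1/2$ and $t\le2\beta K$, then \eqref{eq-rank} is at most $(eD/(2\beta))^{2\beta K}$. Choose $\beta=\beta(J,\gamma)$ so small that this is less than $e^{\gamma K/2}$. Our tree then contains a subtree of order $t>2\beta K$, which we fix.

Choose a path in this subtree by tossing a fair coin at each fork. Let $y$ be the resulting base, and write $a_k=a_k(y)$. Call $k$ a \emph{fork level} if the vertex of the path at level $k-1$ is a fork. Call $k$ \emph{regular} if, for every $1\le h\le k$, the interval $(k-h,k]$ contains more than $\beta h$ fork levels. Every regular level is a fork level.

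Every path has at least $\beta K$ regular levels. To see this, consider the number of fork levels up to $k$ minus $\beta k$. This function starts at $0$, ends above $\beta K$, and increases by at most $1$ at each step. The regular levels are exactly those at which it exceeds all its earlier values.

\smallskip
\emph{Residues at regular levels.}
We claim that there is $\theta=\theta(J,\gamma)>0$ such that
\begin{equation}\label{eq-collision}
\mathbb P(k\text{ is regular and }d\mid a_k-a_l)\ll d^{-\theta}
\end{equation}
whenever $1\le l<k\le K$, $k-l\ge6\log K$ and $1\le d\le K^6$. We may assume that $d\ge D$. Put $h=\lfloor\log d/\log D\rfloor$, so that $1\le h\le k-l$. Condition on the vertex at level $k-h$. This fixes $a_l$, and by \eqref{eq-descendants} the congruence leaves at most one value for $a_k$.

On the interval of bases with this value of $a_k$, each lower power varies by less than $1$. Each of $a_{k-h+1},\ldots,a_{k-1}$ therefore changes at most once. So there are at most $h$ possible vertices at level $k$. A vertex for which $k$ is regular has conditional probability at most $2^{-\beta h}$. The probability in \eqref{eq-collision} is thus at most $h2^{-\beta h}$, which proves the claim with $\theta=\beta\log2/(2\log D)$.

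An integer $1\le n\le Y_2^K$ has $O(K)$ prime factors, and hence
\begin{equation}\label{eq-G}
G(n)^2\ll\prod_{\substack{p\mid n\\p\le K}}\left(1+\frac2p\right)
\le2\sum_{\substack{d\mid n\\d\le K^6}}\frac{2^{\omega(d)}}d.
\end{equation}
For the second inequality, expand the product as a sum of weights $2^{\omega(d)}/d$ over squarefree $d$. The weighted mean of $\log d$ is at most $\sum_{p\le K}(2\log p)/p\le3\log K$. Thus at least half of the weight lies on $d\le K^6$.

By \eqref{eq-collision} and \eqref{eq-G}, each pair with $k-l\ge6\log K$ contributes
$$
\ll\sum_{d\ge1}2^{\omega(d)}d^{-1-\theta}\ll1
$$
to the expectation of
\begin{equation}\label{eq-energy}
\sum_{\substack{1\le l<k\le K\\ k\text{ regular},\ a_k\ne a_l}}G(a_k-a_l)^2.
\end{equation}
The other $O(K\log K)$ pairs contribute $O((\log K)^2)$ each, by the first inequality in \eqref{eq-G} and Mertens' estimate. We can therefore fix a path, with base $y$, for which \eqref{eq-energy} is $O(K^2)$.

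\smallskip
\emph{The chain.}
At each regular level $k\ge k_0$, take the other child of the fork and continue to a leaf. This gives $y^{(k)}\in\mathcal Y$ with
$$
a_l(y^{(k)})=a_l(y)\quad(l<k),\qquad a_k(y^{(k)})\ne a_k(y).
$$
At least half of these bases lie on the same side of $y$. Suppose that they are larger than $y$. In the other case, all comparisons of bases and of integer parts below are reversed. Let $k_1<\cdots<k_N$ be the corresponding levels, so that $N\ge(\beta K-k_0)/2$. Put
$$
b_i=a_{k_i}(y),\qquad y_{i-1}=y^{(k_i)}\quad(1\le i\le N),\qquad y_N=y.
$$
The $b_i$ are distinct by \eqref{eq-exponents}, and the bound for \eqref{eq-energy} gives \eqref{eq-tree-spread}.

By construction, $a_{k_j}(y_i)=b_j$ for $j\le i$, and $a_{k_j}(y_{j-1})>b_j$. Each $a_k$ is a nondecreasing function of the base, so $y_0>y_1>\cdots>y_N$. For $j>i$, it follows that
$$
a_{k_j}(y_i)\ge a_{k_j}(y_{j-1})>b_j.
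$$
By \eqref{eq-exponents}, no other exponent gives the value $b_j$ for the base $y_i$. This proves \eqref{eq-tree-chain}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-main}}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Fix $J=[Y_1,Y_2]$, $m\ge0$ and $s>0$. Put
$$
\gamma=\frac s2\log Y_1,\qquad K=K(x)=\left\lfloor\frac{\log x}{2\log Y_2}\right\rfloor.
$$
Then $Y_2^K\le\sqrt x\le X$ for large $x$. Suppose that the elements of a set $\mathcal Y\subseteq J$ have at least $e^{\gamma K}$ different words of length $K$. Take $b_1,\ldots,b_N$ and $y_0,\ldots,y_N$ from Proposition~\ref{prop-tree}. These shifts and the sets $B_i=B(y_i,x)$ satisfy the hypotheses of Proposition~\ref{prop-chain}, with a constant $A$ depending only on $J$ and $s$. Let $c_1=c_1(m,A)$. By that proposition and Lemma~\ref{lem-reduction}, some $y_i\in\mathcal Y$ satisfies
$$
|\mathcal S_{y_i,m}\cap[1,x]|\ge c_1x/2,
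$$
provided that $x$ is large in terms of $J,m,s$.

It follows that, for all large $x$, the elements of
$$
\mathcal F(x)=\bigl\{y\in J\bigm| |\mathcal S_{y,m}\cap[1,x]|<c_1x/2\bigr\}
$$
have fewer than $e^{\gamma K}$ different words of length $K$. The bases in $J$ with a given word form an interval of length at most $Y_1^{1-K}$. Thus $\mathcal F(x)$ is covered by intervals $I$ with
\begin{equation}\label{eq-cover}
\sum_I|I|^s\le e^{\gamma K}Y_1^{s(1-K)}\ll e^{-\gamma K(x)}.
\end{equation}

Put $c=c_1/4$. If $y\in J$ and $\underline d(\mathcal S_{y,m})<c$, there are arbitrarily large $x$ with $|\mathcal S_{y,m}\cap[1,x]|<cx$. For $2^j\le x<2^{j+1}$, this implies $y\in\mathcal F(2^j)$. Hence the set in \eqref{eq-main} is contained in $\bigcup_{j\ge j_0}\mathcal F(2^j)$ for every $j_0$. Since $K(2^j)\gg j$, the bounds \eqref{eq-cover} for $x=2^j$ are summable. The set therefore has $s$-dimensional Hausdorff measure zero, which proves \eqref{eq-main}.

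As $s$ is arbitrary, the set of $y\in J$ with $\underline d(\mathcal S_{y,m})=0$ has Hausdorff dimension zero. Let $\mathcal E$ be the union of these sets over all $m\ge0$ and all intervals $J=[1+1/n,n]$ with $n\ge2$. This is a countable union, so $\mathcal E$ has Hausdorff dimension zero.
\end{proof}

\end{document}
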